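\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,times,hyperref}
\usepackage[margin=1in]{geometry}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\one{\mathbf{1}}
\DeclareMathOperator\BP{BP}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\Pois{Pois}
\DeclareMathOperator\Bin{Bin}
\DeclareMathOperator\Var{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Uniqueness of BP fixed point down to the Kesten--Stigum threshold\\ for the Potts model with many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mutual information and optimal recovery in the sparse stochastic block model are governed by the belief propagation (BP) recursion of the $q$-ary Potts model on a tree with expected offspring $d$ and channel eigenvalue $\lambda$. Gu and Polyanskiy proved that this recursion has a unique, globally stable non-trivial fixed point, with or without side information, when $d\lambda^2>1+C\max\{\lambda,q^{-1}\}\log q$. They conjectured that $d\lambda^2>1$ is enough.

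We prove the conjecture for every $q$ above an absolute constant, on regular and Poisson trees, for both signs of $\lambda$, and also at $d\lambda^2=1$. For every $q$ we show that $d\lambda^2\ge 20$ suffices, and we enlarge the low SNR range from $d\lambda^2<q^{-2}$ to $d\lambda^2<(2+(q-2)\lambda)/q$. We also disprove their conjecture that boundary irrelevance holds throughout the non-reconstruction regime.

The main tool is a criterion that derives contraction of conditional entropy from a single test of one color against all the others.
\end{abstract}

\section{Introduction}
\paragraph{Stochastic block model.}
In the sparse symmetric stochastic block model (SBM), $n$ vertices receive independent uniform labels $X_i\in[q]$. Two vertices are joined in the graph $G$ with probability $c_{\rm in}/n$ if their labels agree and $c_{\rm out}/n$ otherwise. Put $d=(c_{\rm in}+(q-1)c_{\rm out})/q$ and $\lambda=(c_{\rm in}-c_{\rm out})/(qd)$. Two basic problems are to find the best recovery accuracy and to compute $\lim\frac1nI(X;G)$. Both are settled for $q=2$ \cite{MNS16,ACGP21,YP22}, and the mutual information is known for $\lambda<0$ \cite{CKPZ18}. For $q\ge3$ and $\lambda>0$, a formula has been available when the signal-to-noise ratio (SNR) $d\lambda^2$ is small enough or large enough \cite{GP23}.

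\paragraph{Broadcasting on trees.}
The local limit of the SBM is the Potts model on a tree $T$ with root $\rho$. We consider both the regular tree, where each vertex has $b=d$ children, and the Poisson tree, where $b\sim\Pois(d)$. The root color $\sigma_\rho$ is uniform on $[q]$. Colors pass from parent to child through the channel
\[
P_\lambda(j|i)=\lambda\one\{i=j\}+\tfrac{1-\lambda}q,\qquad \lambda\in[-\tfrac1{q-1},1].
\]
Let $L_k$ be the $k$-th level and $T_k$ the tree up to that level. Reconstruction is possible if $\lim_k I(\sigma_\rho;\sigma_{L_k}|T_k)>0$. This is the case above the Kesten--Stigum (KS) threshold $d\lambda^2=1$ \cite{KS66}. For every $q\ge4$ it is also the case for some parameters below the threshold \cite{Sly11,MSS23}.

\paragraph{Belief propagation.}
Let $U$ and $W$ be channels with input $[q]$ that are symmetric under all permutations of the colors (FMS channels, see Section~\ref{sec:tests}). Define
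\[
\BP(U)=\bE_b\,(U\circ P_\lambda)^{\star b},\qquad \BP_W(U)=\BP(U)\star W,
\]
where $\star$ denotes independent observations of the same input, and $b$ is part of the output. Thus $\BP_W^k(U)$ observes $L_k$ through $U$ and the earlier levels through the survey $W$. The BP fixed point is \emph{stable} if $\BP^k(U)$ and $\BP^k(\Id)$ have the same limit for every non-trivial $U$.

For $q=2$, stability was proved at large SNR in \cite{MNS16}, in a wider range in \cite{ACGP21}, and for all parameters in \cite{YP22}. For $q\ge3$, Chin and Sly \cite{CS20} treated accurate initial channels at SNR above a constant depending on $q$. Gu and Polyanskiy \cite{GP23} proved stability when
\begin{equation}\label{eq:old}
d\lambda^2<q^{-2}\qquad\text{or}\qquad d\lambda^2>1+C\max\{\lambda,q^{-1}\}\log q,
\end{equation}
and, with its refinements in the same paper, this is the best previous result known to us. Recently Lee \cite{Lee26} showed that for fixed $d,\lambda$ with $d\lambda>1$, the noisy and noiseless posteriors become close as $q\to\infty$, under conditions on the noise. That result is asymptotic in $q$ and does not give uniqueness for any fixed $q$.

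\paragraph{Boundary irrelevance.}
Let $\omega$ be the observation of all colors through $W$. Following \cite{ACGP21}, \emph{boundary irrelevance} holds for $W$ if
\[
\lim_{k\to\infty}I(\sigma_\rho;\sigma_{L_k}|T_k,\omega_{T_k})=0 .
\]
In \cite{GP23} it is proved under \eqref{eq:old} for all non-trivial $W$. It is also shown there to fail for weak surveys when $d\lambda^2<1$ and reconstruction is possible. The last section of \cite{GP23} makes two conjectures. The first is that stability and boundary irrelevance hold whenever $d\lambda^2>1$. The second is that boundary irrelevance holds below the reconstruction threshold.

\paragraph{Our results.}
The main theorem proves the first conjecture for all large $q$, and improves both halves of \eqref{eq:old} for general $q$.

\begin{theorem}[Uniqueness of BP fixed point and boundary irrelevance]\label{thm:main}
There is an absolute constant $q_0$ with the following property. Consider the Potts model with $q\ge3$ colors on a regular or Poisson tree with $d>1$, and assume one of the following:
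\begin{enumerate}[label=(\alph*),nosep]
\item $q\ge q_0$ and $d\lambda^2\ge1$;
\item $d\lambda^2\ge20$;
\item $d\lambda^2<(2+(q-2)\lambda)/q$.
\end{enumerate}
Then for all FMS channels $U,W$, not both trivial, $\BP_W^k(U)$ and $\BP_W^k(\Id)$ converge weakly to the same limit. In particular, the BP fixed point is stable, and boundary irrelevance holds for every non-trivial FMS survey.
\end{theorem}

The constant $1$ in (a) cannot be lowered. For $q\ge5$ reconstruction is possible slightly below the KS threshold \cite{Sly11,MSS23}, and there both conclusions fail (Section~\ref{sec:neg}). The constant $q_0$ does not depend on $d$ or $\lambda$, but our proof makes it very large and we do not compute it. The first conjecture is not settled here for $3\le q<q_0$ and $1<d\lambda^2<20$.

Our second result refutes the second conjecture.

\begin{theorem}[Failure below the reconstruction threshold]\label{thm:neg}
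Fix $q$ and $\lambda$, and let $d_*$ be the infimum of the $d$ for which reconstruction is possible on the Poisson tree. If $d_*\lambda^2<1$, then there are $t>0$ and a non-trivial erasure survey for which boundary irrelevance fails for all $d\in(d_*-t,d_*)$.
\end{theorem}
By \cite{MSS23}, for every $q\ge4$ some $\lambda$ satisfies the hypothesis.

\paragraph{Applications.}
The proofs of \cite[Theorems 3--5]{GP23} use the SNR conditions only through boundary irrelevance and stability. (Statement numbers refer to the arXiv version.) They therefore give the following.

\begin{corollary}[Mutual information and optimal recovery]
Suppose that the SBM parameters satisfy the hypotheses of Theorem~\ref{thm:main}. Then
\[
\lim_{n\to\infty}\frac1nI(X;G)=\int_0^1\lim_{k\to\infty}I(\sigma_\rho;\omega^\epsilon_{T_k\setminus\rho}|T_k)\,d\epsilon ,
\]
where $T$ is the Poisson tree and $\omega^\epsilon$ erases each color with probability $\epsilon$. If the labels are also observed through a non-trivial FMS channel, then local BP attains the optimal accuracy.
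\end{corollary}
For $d\lambda^2>1$, the optimal algorithm without side information of \cite[Theorem 5]{GP23} extends in the same way, under the same assumption on the initial estimator.

\paragraph{Our technique.}
We work within the degradation method of \cite{ACGP21,GP23}, which compares two BP trajectories through a concave potential. The factor $\log q$ in \eqref{eq:old} comes from a loss of $q^{5/2}$ in the Bhattacharyya potential. We use entropy instead, and bound its Hessian by the error of one test of a color against the rest (Proposition~\ref{prop:crit}).

The test is built in two stages. The first starts from arbitrarily weak information. The linear statistic of Kesten and Stigum makes no progress at $d\lambda^2=1$, so we add a quadratic term. This was suggested by the positive second-order term in Sly's expansion \cite{Sly11}. The variances then obey an exact two-dimensional recursion, which leads to a test with false positive rate $O(1/q)$. The second stage looks for two branches that report the same color, an idea familiar from large-alphabet reconstruction \cite{Mos01,MS04,Lee26}. For bounded $d\lambda$ an agreement at the root is too rare. We therefore accept agreements at every depth, with geometrically decaying weights.

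\paragraph{Structure of the paper.}
Section~\ref{sec:tests} introduces tests. Section~\ref{sec:pos} proves Theorem~\ref{thm:main}, and Section~\ref{sec:neg} proves Theorem~\ref{thm:neg}. Appendices~\ref{app:tests} and~\ref{app:pos} contain the deferred proofs. Appendix~\ref{app:disc} discusses the phase diagram.

\section{Tests for FMS channels}\label{sec:tests}
A channel with input $[q]$ is \emph{FMS} if the symmetric group acts on its outputs so that permuting input and output together preserves the transition probabilities \cite{GP23}. Weak convergence of channels means weak convergence of the law of the posterior under the uniform prior. We write $M'\le_{\deg}M$ if $M'$ is obtained by postprocessing $M$. The operator $\BP_W$ preserves this order.

Throughout, $q\ge3$ except in Section~\ref{sec:neg}, logarithms are natural, and
\[
\delta=\frac{1-\lambda}q,\qquad m=d|\lambda|,\qquad \eta=1-\frac1m .
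\]
Let $\Gamma$ be the generating function of $b$. Let $b'$ be the number of siblings of a child, so $b'=d-1$ on the regular tree and $b'\sim\Pois(d)$ on the Poisson tree. Put $d'=\bE b'$. If $d>1$ and $d\lambda^2\ge1$, then
\begin{equation}\label{eq:basic}
1<d\le m^2,\qquad \delta\le\frac{\eta}{q-2},\qquad \bP(T\text{ is infinite})<7\eta .
\end{equation}
Indeed, $m^2=d\cdot d\lambda^2$ and $\eta\ge1-|\lambda|$. This gives $\delta\le\eta/q$ for $\lambda>0$. For $\lambda<0$ it gives $\eta\ge\frac{q-2}{q-1}$, while $\delta\le\frac1{q-1}$. The last bound is trivial if $\eta>1/4$, which includes all regular trees. Otherwise $m\le4/3$, and the Poisson tree survives with probability at most $2(d-1)\le2m(m+1)\eta<7\eta$.

\begin{definition}
A \emph{test} for an FMS channel is a square-integrable function of the output and of independent randomness whose law is the same under the inputs $2,\dots,q$. We write $\bP_0,\bE_0$ for that common law, and $\bP_1,\bE_1$ for the law under input $1$.
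\end{definition}

A test for $M'\le_{\deg}M$ is also a test for $M$. A child has color $1$ with probability $\lambda+\delta$ if its parent has color $1$, and with probability $\delta$ otherwise. Hence any square-integrable function of tests applied to the children is a test for the parent.

One test controls the estimation error of every function of the color, under every prior.

\begin{lemma}[Variance bound]\label{lem:var}
Let $S$ be a $[0,1]$-valued test for an FMS channel $X\to Z$. If $X\sim\nu$ and $f\in\bR^q$ satisfies $\sum_i\nu_if_i=0$, then
\[
\bE\Var(f_X|Z)\le\big(\bE_1(1-S)^2+3\bE_0S\big)\sum_i\nu_if_i^2+\frac{q-1}{q-2}\,\bE_0S^2\sum_if_i^2 .
\]
\end{lemma}

For large $q$, BP turns any non-trivial channel into a strong one, even at $d\lambda^2=1$.

\begin{proposition}[Amplification]\label{prop:seed}
Let $q\ge2500$, $d>1$, $d\lambda^2\ge1$ and $\lambda<1$. Let $U$ be a non-trivial FMS channel. For all large $k$, $\BP^k(U)$ has a $\{0,1\}$-valued test $F$ with
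\[
\bP_1(F=1)\ge\eta/16,\qquad \bP_0(F=1)\le16000\,\delta .
\]
\end{proposition}
Both proofs are in Appendix~\ref{app:tests}.

\section{Uniqueness and boundary irrelevance results}\label{sec:pos}
Fix $U,W$ as in Theorem~\ref{thm:main}, and set
\[
M_k=\BP_W^k(\Id),\qquad \wt M_k=\BP_W^k(U),\qquad N_k=\bE_{b'}(\wt M_k\circ P_\lambda)^{\star b'} .
\]
The channel $N_k$ is the information that the siblings of a child carry about the parent. We say that the trajectories \emph{merge} if $M_k$ and $\wt M_k$ have the same weak limit. Since $\wt M_k$ dominates both $\BP^k(U)$ and $\BP^{k-1}(W)$, Proposition~\ref{prop:seed} applies to $\wt M_k$.

\subsection{The degradation method with entropy}
We have $\wt M_k\le_{\deg}M_k$. So the posteriors $\pi_k$ and $\wt\pi_k$ can be coupled with $\bE[\pi_k|\wt\pi_k]=\wt\pi_k$. The sequence $M_k$ decreases in the degradation order, so it converges weakly \cite[Lemma 21]{GP23}. If $\phi$ is strongly concave, then $\bE\phi(\wt\pi_k)-\bE\phi(\pi_k)$ is at least a constant times $\bE\|\pi_k-\wt\pi_k\|_2^2$. The trajectories therefore merge if this difference tends to $0$.

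For the Shannon entropy $H$, call the difference $\Delta_k$. When $U=W$ it equals $I(\sigma_\rho;\sigma_{L_k}|T_k,\omega_{T_k})$, so merging implies boundary irrelevance.

\begin{lemma}\label{lem:step}
Let $c\ge0$. For a positive probability vector $\pi$ and $u\in\bR^q$ with $\sum_iu_i=0$, put $\nu=\lambda\pi+\delta\one$ and $f_i=\lambda u_i/\nu_i$. Let $X\sim\nu$, and let $Z$ be the output of $N_k$ on input $X$. If
\begin{equation}\label{eq:hess}
d\,\bE\Var(f_X|Z)\le c\sum_iu_i^2/\pi_i
\end{equation}
for all such $\pi$ and $u$, then $\Delta_{k+1}\le c\Delta_k$.
\end{lemma}
\begin{proof}
Let $Y_j$ and $\wt Y_j$ be the coupled outputs of $M_k$ and $\wt M_k$ at the $j$-th child of the root. Then
\[
\Delta_{k+1}=I(\sigma_\rho;Y_1,\dots,Y_b\,|\,b,\wt Y_1,\dots,\wt Y_b,\omega_\rho).
\]
The $Y_j$ are independent given $\sigma_\rho$ and the conditioning. So this is at most the sum of the terms with a single $Y_j$. Removing $\omega_\rho$ from the conditioning can only increase each term, because $\omega_\rho$ is independent of the rest given $\sigma_\rho$. Size-biasing $b$ gives
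\[
\Delta_{k+1}\le d\,I(\sigma_\rho;Y_1|\wt Y_1,Z)=d\,\bE\big[h(\lambda\wt\pi_k+\delta\one)-h(\lambda\pi_k+\delta\one)\big],
\]
where $h(\nu)$ is the conditional entropy $H(X|Z)$ under the prior $\nu$. Differentiating twice in the direction $\lambda u$,
\[
-\frac{d^2}{dt^2}h(\nu+t\lambda u)\Big|_{t=0}=\bE f_X^2-\bE\big(\bE[f_X|Z]\big)^2=\bE\Var(f_X|Z).
\]
Thus \eqref{eq:hess} says that $cH(\pi)-d\,h(\lambda\pi+\delta\one)$ is concave in $\pi$. Jensen's inequality finishes the proof.
\end{proof}

\begin{proposition}[Test criterion]\label{prop:crit}
Let $0<\lambda<1$ and $c<1$. Suppose that for all large $k$, $N_k$ has a $[0,1]$-valued test $S$ with
\begin{equation}\label{eq:crit}
m\big(\bE_1(1-S)^2+3\bE_0S\big)\le c,\qquad \frac{q-1}{q-2}\cdot\frac m\delta\,\bE_0S^2\le c .
\end{equation}
Then the trajectories merge.
\end{proposition}
\begin{proof}
Put $y_i=\delta/\nu_i$, so that $\lambda/\nu_i=(1-y_i)/\pi_i$. By Lemma~\ref{lem:var},
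\[
d\,\bE\Var(f_X|Z)\le c\sum_i\frac{\lambda u_i^2}{\nu_i}(1+y_i)=c\sum_i\frac{u_i^2}{\pi_i}(1-y_i^2).
\]
Hence \eqref{eq:hess} holds for all large $k$, and $\Delta_k\to0$.
\end{proof}

\subsection{Low SNR}
Here the siblings can be ignored. The constant below is the KL contraction coefficient of $P_\lambda$, computed in \cite{GP20}. We include the short verification.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The hypothesis says that $c:=d\lambda^2/(\lambda+2\delta)<1$. We have $\bE\Var(f_X|Z)\le\lambda^2\sum_iu_i^2/\nu_i$. So \eqref{eq:hess} follows if
\[
\sum_iu_i^2\Big(\frac1{\pi_i}-\frac{\lambda+2\delta}{\nu_i}\Big)=\delta\sum_i\frac{(1-2\pi_i)u_i^2}{\pi_i\nu_i}\ge0 .
\]
This is clear unless some coordinate, say $\pi_1=1-x$, exceeds $1/2$. In that case, since $(\lambda t+\delta)/(1-2t)$ increases on $[0,1/2)$ and $\lambda+\delta\ge0$,
\[
\sum_{i\ge2}\frac{\pi_i\nu_i}{1-2\pi_i}\le\frac{x(\lambda x+\delta)}{1-2x}\le\frac{\pi_1\nu_1}{2\pi_1-1}.
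\]
Now apply the Cauchy--Schwarz inequality to $u_1=-\sum_{i\ge2}u_i$.
\end{proof}

\subsection{High SNR}
The following three statements are proved in Appendix~\ref{app:pos}. Each assumes $d>1$ and $\lambda<1$.

\begin{proposition}\label{prop:large}
If $q$ exceeds an absolute constant, $d\lambda^2\ge1$ and $m\ge q^{1/6}$, then the trajectories merge.
\end{proposition}
\begin{proposition}\label{prop:small}
If $q$ exceeds an absolute constant, $d\lambda^2\ge1$, $\lambda>0$ and $m\le q^{1/6}$, then the hypothesis of Proposition~\ref{prop:crit} holds.
\end{proposition}
\begin{proposition}\label{prop:twenty}
If $d\lambda^2\ge20$, then the trajectories merge.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a),(b) given Propositions~\ref{prop:large}--\ref{prop:twenty}]
If $\lambda=1$, all vertices have the same color. Either $L_k$ is eventually empty, or $|L_k|\to\infty$ and the noisy observations determine the color in the limit. So $\Delta_k\to0$.

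Let $\lambda<1$. Part (b) is Proposition~\ref{prop:twenty}. In part (a), $\lambda<0$ forces $m\ge1/|\lambda|\ge q-1$. Hence Propositions~\ref{prop:large} and~\ref{prop:small} cover all cases.
\end{proof}

\section{Boundary irrelevance fails below the reconstruction threshold}\label{sec:neg}
Let $\chi(M)=\bE[q\|\pi\|_2^2-1]$ be the $\chi^2$-capacity, where $\pi$ is the posterior of $M$. By \cite[Lemmas 19 and 20]{GP23}, for FMS channels we have $\chi(M\circ P_\lambda)\le\lambda^2\chi(M)$, and
\[
\chi(M\star M')\le(1+C_qx^{1/5})\big(\chi(M)+\chi(M')\big)\qquad\text{whenever }\chi(M)\le x .
\]
Apply the second bound $b$ times and average over $b$. With $x=\chi(M)$, this gives
\[
\chi(\BP_W(M))\le e^{(d+1)C_qx^{1/5}}\big(d\lambda^2x+\chi(W)\big).
\]
So if $d_1\lambda^2<1$, there are $x_0>0$ and $r<1$ such that for all $d\le d_1$,
\begin{equation}\label{eq:local}
\chi(\BP_W(M))\le r\chi(M)+2\chi(W)\qquad\text{whenever }\chi(M)\le x_0 .
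\end{equation}
In particular, weak initial channels converge to the trivial channel, and weak surveys keep it weak. This is the known reason why stability and boundary irrelevance fail between the reconstruction and KS thresholds \cite{JM04,GP23}. To go below the reconstruction threshold, we let the survey stand in for the missing children.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Note that $d_*\ge1$. Fix $d_1>d_*$ with $d_1\lambda^2<1$, and take $x_0,r$ from \eqref{eq:local}. Choose $t\in(0,1)$ with $4(q-1)t\le(1-r)x_0$. Let $W$ be the erasure channel that reveals the color with probability $1-e^{-t}$, so that $\chi(W)\le(q-1)t$. Let $d\in(d_*-t,d_*)$ and $U=W$. By \eqref{eq:local} and induction, $\chi(\wt M_k)\le x_0/2$ for all $k$.

Pick $d_0$ with $d_*<d_0<\min\{d+t,d_1\}$, and write $\BP_{(s)}$ for the operator with offspring $\Pois(s)$. By thinning, reconstruction is monotone in the degree, so it is possible at $d_0$. Hence \eqref{eq:local} with trivial survey forces $\chi(\BP_{(d_0)}^k(\Id))>x_0$ for every $k$. For any $M$,
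\[
\BP_{(d_0)}(M)=\BP_{(d)}(M)\star\BP_{(d_0-d)}(M)\le_{\deg}\BP_{(d)}(M)\star W,
\]
because the second factor has no children with probability at least $e^{-t}$. By induction $\BP_{(d_0)}^k(\Id)\le_{\deg}M_k$. Therefore
\[
q\,\bE\|\pi_k-\wt\pi_k\|_2^2=\chi(M_k)-\chi(\wt M_k)\ge x_0/2 .
\]
Pinsker's inequality gives $I(\sigma_\rho;\sigma_{L_k}|T_k,\omega_{T_k})\ge x_0/(4q)$ for all $k$.
\end{proof}

\appendix

\section{Proofs in Section~\ref{sec:tests}}\label{app:tests}
\subsection{The variance bound}
\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\pi$ be the posterior given $Z$ under the \emph{uniform} prior. The coordinate $\pi_1$ is sufficient for the event $\{X=1\}$. So replacing $S$ by $\tau(\pi_1):=\bE[S|\pi_1]$ preserves $\bE_0S$ and does not increase $\bE_1(1-S)^2$ or $\bE_0S^2$. Put $S_j=\tau(\pi_j)$.

By symmetry, the sorted posterior $\bar\pi$ is independent of $X$. Condition on it, and put $t_l=\tau(\bar\pi_l)$. Given $X=i$, the vector $(S_j)$ is obtained as follows. Draw an index $I\sim\bar\pi$, set $S_i=t_I$, and assign the remaining $t_l$ to the remaining colors in uniformly random order. Define
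\[
R=1-t_I+\frac1{q-1}\sum_{l\ne I}t_l,\qquad r=\bE R,\qquad \beta=\bE\sum_{l\ne I}t_l^2=\sum_l(1-\bar\pi_l)t_l^2 .
\]
Since $t_l\ge0$, we have $\Var t_I\le\sum_l\bar\pi_l(1-\bar\pi_l)t_l^2\le\beta$. Hence
\[
\Var R=\Big(\frac q{q-1}\Big)^2\Var t_I\le\frac{q\beta}{q-2}.
\]

Let $\bar f=\frac1q\sum_jf_j$ and $f^\circ=f-\bar f\one$. We estimate $f_X$ by $\wh f=\sum_jS_jf_j^\circ+(1-r)\bar f$. Given $X=i$ and $I$, the error $f_i-\wh f$ has mean $Rf_i^\circ+r\bar f$. By the formula for the variance of a linear permutation statistic, its variance is at most $\frac1{q-2}\|f^\circ\|_2^2\sum_{l\ne I}t_l^2$. Also $\sum_i\nu_if_i^\circ=-\bar f$ and $\sum_i\nu_i(f_i^\circ)^2=\sum_i\nu_if_i^2+\bar f^2$. Therefore
\[
\bE(f_X-\wh f)^2\le\bE R^2\sum_i\nu_if_i^2+\bar f^2\Var R+\frac{\beta\|f^\circ\|_2^2}{q-2}
\le\bE R^2\sum_i\nu_if_i^2+\frac{\beta}{q-2}\sum_if_i^2 .
\]
Finally, average over $\bar\pi$. The mean of $\beta$ is $(q-1)\bE_0S^2$. Since $R^2\le(1-t_I)^2+\frac3{q-1}\sum_{l\ne I}t_l$, the mean of $R^2$ is at most $\bE_1(1-S)^2+3\bE_0S$.
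\end{proof}

\subsection{Quadratic statistics}
Call a test $g$ \emph{normalized} if $\bE_0g=0$ and $\bE_1g=1$. Its \emph{state} is the pair $(v,D)$, where $v=\Var_0g$ and $D=\Var_1g-v$. Every non-trivial FMS channel has a normalized test, namely an affine function of the posterior probability of color $1$.

\begin{lemma}\label{lem:quad}
Let $d>1$ and $\lambda\ne0$, and let $M$ have a normalized test with state $(v,D)$. There are numbers $V,Q$ with
\[
0\le V\le\frac{v+\delta(|D|+1)}{d\lambda^2},\qquad |Q|\le\frac{|D|+1}m,
\]
such that for every $\kappa\in[0,1]$, $\BP(M)$ has a normalized test with state
\[
v'=(1-\kappa)^2V+\zeta\kappa^2V^2,\qquad D'=4\kappa V+\big((1+\kappa)^2+\zeta\kappa^2(2V+Q)\big)Q .
\]
Here $\zeta=2d/d'\le4$.
\end{lemma}
\begin{proof}
Let $g_j$ be the test at child $j$, and put $\wh g_j=(g_j-\delta)/\lambda$. If the child has color $1$ with probability $t$, then $g_j$ has mean $t$ and variance $v+tD+t(1-t)$. Take $t=\delta$ and $t=\lambda+\delta$. This shows that $\wh g_j$ is a normalized test for the parent, with variances $\wh v$ under $\bP_0$ and $\wh w$ under $\bP_1$, where
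\[
\wh v=\frac{v+\delta D+\delta(1-\delta)}{\lambda^2},\qquad \wh w-\wh v=\frac{D+1-\lambda-2\delta}\lambda .
\]
Put $V=\wh v/d$. Put $V+Q=\wh w/d$ on the regular tree and $V+Q=(\wh w+1)/d$ on the Poisson tree. Then $d\lambda Q-D$ equals $(1-\lambda)(1-2/q)$ or $1-2\delta$, respectively. Both lie in $[0,1]$, which gives the stated bounds.

Since $\bE b(b-1)=dd'$, the test
\[
g'=\frac{1-\kappa}d\sum_j\wh g_j+\frac\kappa{dd'}\sum_{i\ne j}\wh g_i\wh g_j
\]
is normalized. Use the Hoeffding decomposition on the regular tree and the Wiener--It\^o decomposition on the Poisson tree. The linear part of $g'$ has coefficient $(1-\kappa)/d$ under $\bP_0$ and $(1+\kappa)/d$ under $\bP_1$, and it is orthogonal to the quadratic part. Thus
\[
\Var_0g'=(1-\kappa)^2V+\zeta\kappa^2V^2,\qquad \Var_1g'=(1+\kappa)^2(V+Q)+\zeta\kappa^2(V+Q)^2 .
\]
Subtracting gives $D'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
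\textbf{Step 1: the gap $D$.}
Start from a normalized test for $U$, and iterate Lemma~\ref{lem:quad} with $\kappa=0$. Then $|D'|\le(|D|+1)/m$. After finitely many steps,
\begin{equation}\label{eq:gap}
|D|+1\le3/\eta .
\end{equation}
From then on take $\kappa=\frac1{10}\min\{\eta,1/V\}$. Under \eqref{eq:gap} we have $|Q|\le3(1-\eta)/\eta$ and
\[
(1+\kappa)^2+4\kappa^2(2V+|Q|)\le1+(0.21+0.08+0.12)\eta .
\]
So $|D'|+1\le\frac3\eta(1-\eta)(1+0.41\eta)+1.4\le3/\eta$, and \eqref{eq:gap} persists.

\textbf{Step 2: the variance $v$.}
Since $\kappa\le0.1$ and $\kappa V\le0.1$,
\[
v'\le V(1-1.5\kappa)=V-0.15\min\{\eta V,1\}.
\]
The right side increases with $V$, and $V\le v+3\delta/\eta$. Therefore
\[
v'\le v+3\delta/\eta-0.15\min\{\eta v+3\delta,1\}.
\]
Let $v_*=20\delta/\eta^2$, so that $\eta v_*<1$ by \eqref{eq:basic}. The last bound is increasing in $v$. For $v\ge v_*$ it is smaller than $v$ by at least a fixed positive amount. Hence for all large $k$, $\BP^k(U)$ has a normalized test $g$ with
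\[
\bE_0g^2\le20\delta/\eta^2,\qquad \bE_1g^2=1+v+D\le4/\eta .
\]

\textbf{Step 3: thresholding.}
Let $\cS=\{L_k\ne\emptyset\}$. By \eqref{eq:basic}, $\bP(\cS)\le7\eta$ for large $k$. Outside $\cS$ the output does not depend on the root color. So
\[
\bE_1[g;\cS]=1+\bE_0[g;\cS]\ge1-\sqrt{140\delta/\eta}\ge3/4 .
\]
Let $F=\one\{g\ge1/(28\eta)\}$. Then $\bE_1[g;\cS,F=0]\le1/4$, and hence $\bE_1[g;\cS,F=1]\ge1/2$. The Cauchy--Schwarz inequality gives $\bP_1(F=1)\ge\eta/16$. Chebyshev's inequality gives $\bP_0(F=1)\le28^2\cdot20\,\delta\le16000\,\delta$.
\end{proof}

\section{Proofs in Section~\ref{sec:pos}}\label{app:pos}
Below, $c$ and $C$ denote positive absolute constants that may change from line to line. Unless stated otherwise, a vertex is \emph{marked} if the test $F$ of Proposition~\ref{prop:seed}, applied to the observations in its subtree, equals $1$.

\subsection{Large $m$}
\begin{proof}[Proof of Proposition~\ref{prop:large}]
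In this range we can afford the Bhattacharyya potential of \cite{GP23}:
\[
Z(M)=\int\sqrt{dM(\cdot|1)\,dM(\cdot|2)}=\bE\phi(\pi),\qquad \phi(\pi)=\frac1{q-1}\sum_{i\ne j}\sqrt{\pi_i\pi_j}.
\]
By \cite[Lemma 26 and Proposition 32]{GP23}, $\phi$ is strongly concave and $\lambda^2q^{5/2}\phi(\pi)-\phi(\lambda\pi+\delta\one)$ is concave. Also $Z(\BP_W(M))=Z(W)\,\Gamma(Z(M\circ P_\lambda))$, where $\Gamma$ is convex and $\Gamma'(z)\le de^{-(d-1)(1-z)}$. With $z_k=Z(\wt M_k\circ P_\lambda)$, it follows that
\begin{equation}\label{eq:bhat}
Z(\wt M_{k+1})-Z(M_{k+1})\le d\lambda^2q^{5/2}e^{-(d-1)(1-z_k)}\big(Z(\wt M_k)-Z(M_k)\big).
\end{equation}

For large $q$ we have $\eta\ge1/2$. Let $x$ and $y$ be the probabilities that a child is marked when its parent has color $1$ and $2$, respectively. By Proposition~\ref{prop:seed}, $y\le C/q$ and $|\lambda|/64\le|x-y|\le|\lambda|$. Data processing gives, for large $k$,
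\[
1-z_k\ge\frac{(x-y)^2}{4(x+y)}\ge\frac{c\lambda^2}{|\lambda|+1/q}.
\]
So $(d-1)(1-z_k)\ge ct$, where $t=\min\{m,qd\lambda^2\}\ge\max\{d\lambda^2,q^{1/6}\}$. The factor in \eqref{eq:bhat} is then at most $t^{16}e^{-ct}$, which is below $1/2$ for large $q$.
\end{proof}

\subsection{Moderate $m$}
Fix an absolute constant $m_0\ge2$ such that $2me^{-m/128}\le1/2$ for all $m\ge m_0$.

\begin{proof}[Proof of Proposition~\ref{prop:small} for $m\ge m_0$]
Let $n$ be the number of marked children in $N_k$, and let $S=\one\{n\ge2\}$. Under $\bP_1$, $n$ is binomial or Poisson with mean at least $d'\lambda/32\ge m/64$. So
\[
\bE_1(1-S)^2\le2\,\bE_12^{-n}\le2e^{-m/128}.
\]
Under $\bP_0$, each child is marked with probability at most $C\delta$. So $\bE_0S\le Cd^2\delta^2$, and
\[
\frac m\delta\,\bE_0S\le\frac{Cm^5}q\le Cq^{-1/6}.
\]
Thus \eqref{eq:crit} holds with constant $3/4$ for large $q$.
\end{proof}

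\subsection{Bounded $m$}
Now let $0<\lambda<1$, $d\lambda^2\ge1$ and $1<m\le m_0$. The estimates must be uniform as $\lambda\to1$ and, on Poisson trees, as $m\to1$.

Declare each edge open with probability $\lambda$. A child copies its parent across an open edge, and otherwise draws a fresh uniform color. The \emph{backbone} is the union of the infinite open paths from the root. It is non-empty with probability $p$, the positive fixed point of $\psi(x)=1-\Gamma(1-\lambda x)$.

Let $p_j$ be the probability that the root has $j$ children in the backbone. This law is $\Bin(d,\lambda p)$ or $\Pois(mp)$. Put $\theta=p_1/p=\psi'(p)$. Given that the backbone is non-empty, the depth $\ell$ of its first branching has law $\bP(\ell=h)=(1-\theta)\theta^h$ for $h\ge0$. For $\gamma,\gamma'\in[0,1]$, with the convention $0^0=1$, define
\[
\cE=\bE(1-\gamma'\gamma^\ell)^2,\qquad A=\frac{p_1+2\cE p_2}p,\qquad B=\frac{mp\,d'\gamma'^2\,\bE\gamma^{2\ell}}{1-d\gamma^2}.
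\]
Note that $\bE\gamma^{j\ell}=(1-\theta)/(1-\theta\gamma^j)$. Up to small errors, $A$ and $B$ will bound the two left sides of \eqref{eq:crit}.

\begin{lemma}\label{lem:weights}
One can choose $\gamma,\gamma'\in[0,1]$ so that $d\gamma^2\le1-c\eta$, $A\le1-c\eta$ and $B\le1-c$.
\end{lemma}
The proof is in Section~\ref{app:weights}.

\begin{proof}[Proof of Proposition~\ref{prop:small} for $m\le m_0$]
\textbf{Step 1: the test.}
Put $a=\eta/(16m_0)$. Thin the marks independently so that a vertex of color $1$ is marked with probability exactly $a$. A vertex of any other color is marked with probability at most $C\delta$.

Let $K\ge4$ be a large absolute constant, chosen at the end, and let $J=\lceil K/\eta\rceil$. We have $d\le m^2\le e^{2m_0\eta}$ and $J\eta\le K+1$, so $d^{J+1}=O_K(1)$.

In the tree of $N_k$, whose root has $b'$ children, consider only the marks at depth $J+1$. These are available for all large $k$. If there are fewer than two marks, let $S=0$. Otherwise let $h$ be the depth of the last common ancestor of all the marks, and let
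\[
S=1\quad\text{if }h=0,\qquad S=\gamma'\gamma^{h-1}\quad\text{if }h\ge1 .
\]
For $0\le j\le J$, define $S_j$ similarly on an ordinary tree (root offspring $b$) with marks at depth $j$. It equals $\gamma^h$ if there are at least two marks, and $0$ otherwise.

Call a mark \emph{genuine} if it lies in the open cluster of the root and the root has color $1$. A vertex at depth $j\le J+1$ lies outside the root cluster with probability at most $j(1-\lambda)$, and it then has a uniform color. Hence, under both $\bP_0$ and $\bP_1$,
\begin{equation}\label{eq:false}
\bE\,\#\{\text{marks that are not genuine}\}\le d^j(ja\delta+C\delta)=O_K(\delta).
\end{equation}
In particular $\bE_0S=O_K(\delta)$.

\textbf{Step 2: root color $1$.}
Since $\psi(x)\ge mx-m^2x^2/2$, we have $\psi(a)-a\ge a\eta/2$. So $a<p$, while $p\le7\eta$ by \eqref{eq:basic}. The chord of the concave function $\psi$ over $[a,p]$ therefore has slope at most $1-a/14$. It follows that
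\begin{equation}\label{eq:chord}
\theta\le1-a/14,\qquad \psi^j(a)/p\ge1-(1-a/14)^j,
\end{equation}
where $\psi^j$ is the $j$-th iterate.

The genuine marks have the same law as the set obtained by continuing the percolation forever and marking each backbone vertex at the relevant depth independently with probability $a/p$. In this coupling, the last common ancestor of two or more marks is a branching vertex of the backbone. Together with \eqref{eq:false}, this gives
\begin{equation}\label{eq:second}
\bE_1S_j^2\le p\,\bE\gamma^{2\ell}+O_K(\delta)\qquad(0\le j\le J).
\end{equation}

Define $S^\infty$ like $S$, with $h$ the depth of the first branching of the backbone, and with $S^\infty=0$ if the backbone is empty. The root of $N_k$ has $j$ backbone children with probability $(j+1)p_{j+1}/(mp)$. Therefore
\[
m\,\bE(1-S^\infty)^2=A .
\]
The backbone of this tree is non-empty with probability at most $d'p\le C\eta$. Given that event, by \eqref{eq:chord}, its first branching has depth $h\le J/2$ except with probability $Ce^{-cK}$. Given such a branching, each of its branches contains a mark with probability $\psi^{J-h}(a)/p\ge1-e^{-cK}$. If two of them do, then the value of $S$ computed from the genuine marks equals $S^\infty$. Using \eqref{eq:false} and $\delta\le\eta/q$, we get
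\begin{equation}\label{eq:first-crit}
m\big(\bE_1(1-S)^2+3\bE_0S\big)\le A+C\eta e^{-cK}+O_K(\eta/q).
\end{equation}

\textbf{Step 3: other root colors.}
Let $n_j=\bE_0S_j^2$, so $n_0=0$. The variable $S_{j+1}^2$ is at most $\gamma^2$ times the sum of $S_j^2$ over the children, plus the indicator that two children both have a mark in their subtree. Given the root color and $b$, the subtrees are independent. So by \eqref{eq:false} that indicator has mean $O_K(\delta^2)$. Each child has color $1$ with probability $\delta$. With $x=p\,\bE\gamma^{2\ell}$, \eqref{eq:second} gives
\[
n_{j+1}\le d\gamma^2(n_j+\delta x)+O_K(\delta^2),\qquad\text{hence}\qquad n_J+\delta x\le\frac{\delta x+O_K(\delta^2)}{1-d\gamma^2}.
\]
The same argument at the root of $N_k$ gives $\bE_0S^2\le d'\gamma'^2(n_J+\delta x)+O_K(\delta^2)$. Since $1-d\gamma^2\ge c\eta$ and $\delta\le\eta/q$,
\begin{equation}\label{eq:second-crit}
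\frac m\delta\,\bE_0S^2\le B+O_K(1/q).
\end{equation}

Take $\gamma,\gamma'$ from Lemma~\ref{lem:weights}. Choose $K$ large, and then $q$ large. Then \eqref{eq:first-crit} and \eqref{eq:second-crit} give \eqref{eq:crit} with constant $1-c\eta$, which does not depend on $k$.
\end{proof}

\subsection{Choice of the weights}\label{app:weights}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $\mu=mp$.

\textbf{Poisson trees.}
Here $m=\mu/(1-e^{-\mu})$ and $\theta=\mu/(e^\mu-1)$. So
\[
m-\theta=\mu,\qquad m\theta=\Big(\frac{\mu/2}{\sinh(\mu/2)}\Big)^2\le1,\qquad A=\theta+\mu\theta\cE .
\]
In particular $1-\theta\ge\eta$ and $\mu\theta\le1-\theta^2$.

If $\mu\ge1.8$, take $\gamma=\gamma'=0$. Then $B=0$ and $A=(\mu+\mu^2)/(e^\mu-1)$. This decreases for $\mu\ge1.8$ and is less than $0.999$ at $\mu=1.8$.

If $\mu<1.8$, then $r:=\sqrt\theta>0.595$. Take $\gamma=\gamma'=r^3$. By \eqref{eq:basic}, $d\gamma^2\le m^2\theta^3\le\theta\le1-\eta$. Hence
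\[
B\le\frac{\mu\theta}{1-\theta^4}\le\frac1{1+\theta^2}\le0.9,\qquad 1-A\ge(1-\theta)\big(1-(1+\theta)\cE\big).
\]
Summing the geometric series gives $\cE=\dfrac{(1-r^3)^2(1+r^5)}{(1-r^5)(1-r^8)}$, and so
\[
1-(1+\theta)\cE=\frac{r^2(1-r)^2\,(r^2+2r^3+2r^4-1+r^5-r^7)}{(1-r^5)(1-r^8)} .
\]
The denominator is at most $40(1-r)^2$. Also $r^5\ge r^7$, and $r^2+2r^3+2r^4>1.02$ for $r>0.595$. Thus $1-A\ge c\eta$.

\textbf{Regular trees.}
Put $z=1-\lambda p$. Then $p=1-z^d$, and
\[
1+z+\dots+z^{d-1}=\frac1\lambda\le\sqrt d,\qquad \theta=\frac{dz^{d-1}}{1+z+\dots+z^{d-1}},\qquad p(1-A)=p_{\ge3}-(2\cE-1)p_2,
\]
where $p_{\ge3}=\sum_{j\ge3}p_j$. The expression for $\theta$ increases with $z$. Only finitely many $d\le m_0^2$ occur. For each, our choices below are continuous in $\lambda\in[d^{-1/2},1]$, and $d\gamma^2\le1/2$. By compactness, it suffices to prove $A<1$ and $B<1$ on this closed interval.

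\emph{The case $d=2$.} Here $z\le\sqrt2-1$ and $\theta=2z/(1+z)$. Take $\gamma=1/2$ and $\gamma'=\frac2{5(1-z)}$. Then $\bE\gamma^{2\ell}\le\bE\gamma^\ell=1-z$ and $\mu=2(1-z)$. So $B\le16/25$ and
\[
\cE\le\frac15+\frac4{25(1-z)}<\frac12,
\]
which gives $A<1$.

\emph{The case $d\ge3$.} Take $\gamma=0$ and $\gamma'=2/(2d-1)$. Then $B\le d(d-1)\gamma'^2<1$, and $\cE=\theta+(1-\theta)(1-\gamma')^2$. If $z=0$, then $A=0$. Otherwise we must show $2\cE-1<p_{\ge3}/p_2$. We use $p_3/p_2=\frac{(d-2)(1-z)}{3z}$. For $d\le5$, the constraint $1+\dots+z^{d-1}\le\sqrt d$ gives the following bounds.
\[
\begin{array}{c|c|c|c|c}
d& z\le&\theta\le&2\cE-1\le&p_3/p_2\ge\\\hline
3&1/2&3/7&47/175&1/3\\
4&5/9&1/2&25/49&8/15\\
5&3/5&1/2&49/81&2/3
\end{array}
\]
In each row the last entry exceeds the one before it.

For $d\ge6$, we have $p\ge1-e^{-\mu}$. So $\mu/(1-e^{-\mu})\ge m\ge\sqrt6$, and hence $\mu>2.15$. Since $(1-z)/z=\mu/(d-\mu)\ge\mu/(d-2)$,
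\[
\frac{p_3+p_4}{p_2}\ge\frac\mu3+\frac{\mu^2}{16}>1\ge2\cE-1 .\qedhere
\]
\end{proof}

\subsection{A constant that works for every $q$}
\begin{proof}[Proof of Proposition~\ref{prop:twenty}]
Let $s=d\lambda^2\ge20$. Then $d\ge m\ge20$ and $d\le m^2/20$.

\textbf{Case $\lambda\le100\delta$.}
By \cite[Theorem 15 and Proposition 32]{GP23}, stability and boundary irrelevance hold if $s>1$ and
\[
sq^{5/2}e^{-(s-1)/(2\xi)}<1,\qquad\text{where }\xi=\frac2q+\frac{q-2}q\max\{\lambda,0\}.
\]
The trajectories then merge, since for non-trivial $W$ the channel $\wt M_k$ dominates $\BP_W^{k-1}(W)$. In the present case $\xi\le102/(q+100)$. So it suffices to show
\[
\frac{(s-1)(q+100)}{204}>\log s+\frac52\log q .
\]
At $s=20$ this follows from $\log q\le\log27-1+q/27$. The left side grows faster in $s$ than the right side.

\textbf{Case $\lambda>100\delta$.}
Iterate Lemma~\ref{lem:quad} with $\kappa=0$. We get $\limsup|D|\le1/19$ and $\limsup v\le20\delta/361$. So for large $k$, $\wt M_k$ has a normalized test $g$ with $\Var_0g\le0.06\,\delta$ and $\Var_1g\le0.06$. Mark a vertex if $g\ge1/2$. A vertex of color $1$ is marked with probability at least $0.76$, and any other vertex with probability at most $0.24\,\delta$.

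Let $n$ be the number of marked children in $N_k$. Put $r=\lceil m/4\rceil\ge5$ and $S=\one\{n\ge r\}$. Under $\bP_1$, the mean of $n$ is at least $0.76\,d'\lambda\ge0.722\,m$. So
\[
m\,\bE_1(1-S)^2\le m\,3^{m/4}\,\bE_13^{-n}\le me^{-m/5}<0.4 .
\]
Under $\bP_0$, the mean $x$ of $n$ satisfies $x\le1.24\,d\delta\le r/20$, and $\bE_0S\le x^r/r!$. Using $md\le3.2\,r^3$ and $r!\ge(r/e)^r$,
\[
\frac m\delta\,\bE_0S\le4r^3\,\frac{(r/20)^{r-1}}{r!}\le4er^2\Big(\frac e{20}\Big)^{r-1}<0.1 .
\]
Thus \eqref{eq:crit} holds with constant $1/2$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\section{Discussions}\label{app:disc}
\paragraph{Phase diagram for many colors.}
For $q\ge q_0$ and $d>1$, Theorem~\ref{thm:main} and \eqref{eq:local} determine stability completely: it holds if and only if $d\lambda^2\ge1$ or reconstruction is impossible.

Boundary irrelevance is determined asymptotically. Fix a regular tree and $\lambda\in(0,1)$, and let $q$ be large.
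\begin{itemize}[nosep]
\item If $d\lambda\le1$, it holds by Theorem~\ref{thm:main}(c).
\item If $d\lambda>1$ and $d\lambda^2<1$, reconstruction is possible \cite{Mos01}, so it fails for weak surveys \cite[Theorem 2]{GP23}.
\item If $d\lambda^2\ge1$, it holds by Theorem~\ref{thm:main}(a).
\end{itemize}
For fixed $q$, Theorem~\ref{thm:neg} shows that on Poisson trees boundary irrelevance can start to fail strictly before reconstruction becomes possible. We do not know where this first happens.

\paragraph{Few colors.}
Part (a) relies on the jump in Proposition~\ref{prop:seed}: at the KS threshold the limit channel is already strong. For $q=3,4$ and large degree there is no reconstruction at the threshold \cite{Sly11,MSS23}, so no such jump occurs. Those cases appear to need a different argument.

\end{document}
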